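\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\Pp{\mathbb P}
\newcommand\Oc{\mathcal O}
\newcommand\E{\mathcal E}
\newcommand\T{\mathcal T}
\newcommand\N{\mathcal N}
\newcommand\Cc{\mathcal C}
\newcommand\Bc{\mathcal B}
\newcommand\M{\mathcal M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmF}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{coroll}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Moduli of Severi varieties without regularity]{The number of moduli of Severi varieties on surfaces of general type, without regularity or positivity assumptions}
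\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a smooth projective surface of general type, and let $V$ be any irreducible component of a Severi variety $V_{|D|,\delta}$ on $S$. We prove that the number of moduli of $V$ equals $\dim V$ whenever $\dim V\geq\max\{2,5-\chi(\Oc_S)\}$. Flamini obtained this equality for generically regular components, assuming $D$ sufficiently positive and $\Omega^1_S(K_S)$ globally generated. One-dimensional components can be isotrivial, even for $D$ in Flamini's range. If $q(S)\geq 2$ or $13c_1^2>9c_2$, we show that for $D$ of large degree the moduli map has finite fibres on the whole Severi variety. We also find the sharp positivity condition in Flamini's statement on the differential of the moduli map.
\end{abstract}

\maketitle

\section*{Introduction}

Let $|D|$ be a complete linear system on a smooth complex projective surface $S$. The irreducible curves in $|D|$ with $\delta$ nodes and no other singularity form a locally closed subscheme $V_{|D|,\delta}$, the \emph{Severi variety}. Sending a curve to its normalization defines a morphism
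$$\pi_{|D|,\delta}:V_{|D|,\delta}\longrightarrow \M_g,\qquad g=p_a(D)-\delta .$$
The \emph{number of moduli} of an irreducible component $V$ is the dimension of its image. For $S=\Pp^2$ this number was studied by Sernesi \cite{Se}. When $S$ is of general type, we say that $V$ has the \emph{expected number of moduli} if the image has dimension $\dim V$.

Recall that $[X]\in V_{|D|,\delta}$ is a \emph{regular} point if the Severi variety is smooth there, of codimension $\delta$ in $|D|$. The main result of Flamini on surfaces of general type is the following.

\begin{thmF}[{\cite[Theorem 3.2]{Fl}}]
Let $S\subset\Pp^r$ be a smooth surface of general type with hyperplane class $H$, and let $[X]\in V_{|D|,\delta}$, with $g\geq2$. Suppose that
\begin{itemize}
\item[(i)] $\Omega^1_S(K_S)$ is globally generated;
\item[(ii)] $D\sim K_S+6H+L$ with $L$ nef;
\item[(iii)] $[X]$ is a regular point.
\end{itemize}
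Then the differential of $\pi_{|D|,\delta}$ at $[X]$ is injective. Hence the component through $[X]$ has the expected number of moduli.
\end{thmF}

These hypotheses are real restrictions. Condition (i) fails for quintics in $\Pp^3$. Condition (iii) excludes the superabundant components, which already occur on general surfaces in $\Pp^3$ \cite{CC}.

Without such hypotheses, Guerra and Pirola \cite{GuP} showed that at most one modulus can be lost. None is lost if $S$ is not dominated by a product of curves, as Schoen \cite{Sc} proved for very general surfaces of degree at least $5$ in $\Pp^3$. The case $\delta=0$ has recently been studied under the name of \emph{maximal variation} \cite{DH,Be}. Bricalli and Pirola \cite{BrP} prove maximal variation for very ample systems on surfaces with $q=0$ and $p_g>0$. Chen and Gounelas \cite{CG} prove finiteness of the fibres for smooth curves in an ample, base point free generator of the N\'eron--Severi group.

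Our main result removes (i), (ii) and (iii) from the statement on the number of moduli, except for components of very small dimension.

\begin{thmA}
Let $S$ be a smooth projective surface of general type, $D$ any divisor and $\delta\geq 0$. Every irreducible component $V$ of $V_{|D|,\delta}$ with
$$\dim V\geq \max\{2,\;5-\chi(\Oc_S)\}$$
has the expected number of moduli.
\end{thmA}

Thus dimension $4$ suffices on every surface of general type. If $\chi(\Oc_S)\geq3$, only one-dimensional components can fail. In that case all components have the expected number of moduli when $\delta\leq\dim|D|-2$, and all generically regular ones do when $\delta\neq\dim|D|-1$. One-dimensional components have to be excluded, even if (ii) holds (Example \ref{ex:beauville}).

The second result concerns all the fibres of the moduli map, and it includes the components of dimension one.

\begin{thmB}
Let $S$ be a smooth projective surface of general type with minimal model $S_0$, and let $H$ be an ample divisor on $S$.
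\begin{itemize}
\item[(1)] There is an integer $k=k(S)$ such that, for all $D$ and $\delta$, the morphism $\pi_{|D|,\delta}$ has finite fibres outside a closed subset of dimension at most $k$.
\item[(2)] If $q(S)\geq2$ or $13c_1^2(S_0)>9c_2(S_0)$, there is an integer $M=M(S,H)$ such that $\pi_{|D|,\delta}$ has finite fibres on the whole of $V_{|D|,\delta}$, for all $\delta$ and all $D$ with $HD>M$.
\end{itemize}
\end{thmB}

Injectivity of the differential at a given point cannot be had without (iii) (Example \ref{ex:nonregular}). For that statement we obtain the sharp form of (ii).

\begin{thmC}
Flamini's theorem holds with (ii) replaced by the condition that $D\sim K_S+4H+L$ with $L$ nef and big. It is false for $D\sim K_S+4H$.
\end{thmC}

A smooth surface of degree $d\geq5$ in $\Pp^3$ has $\chi(\Oc_S)\geq5$ and $13c_1^2-9c_2=d(4d^2-68d+154)$. So we get the following special case.

\begin{coroll}
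Let $S\subset\Pp^3$ be any smooth surface of degree $d\geq5$.
\begin{itemize}
\item[(1)] For all $m\geq1$ and $\delta\geq0$, every component of $V_{|mH|,\delta}$ of dimension different from $1$ has the expected number of moduli.
\item[(2)] If $d\geq15$ and $m\gg0$, then $\pi_{|mH|,\delta}$ has finite fibres for all $\delta$.
\item[(3)] If $d\geq6$ and $m\geq d+1$, then $\pi_{|mH|,\delta}$ has injective differential at every regular point. This fails for $m=d$.
\end{itemize}
\end{coroll}

The proof of Theorem A uses no vanishing theorem. To an $n$-dimensional family with fewer than $n$ moduli we attach a second $n$-dimensional family of curves on $S$. This leads to the inequality $2g-2\geq nK_SD+2$. When the genus is so large, Riemann--Roch forces the curves to move in a family of dimension greater than $n$.

There are six sections. Section \ref{S:1} fixes notation and lists the known results that we use. Section \ref{S:2} constructs the second family. Theorems A, B and C are proved in Sections \ref{S:3}, \ref{S:4} and \ref{S:5}. Section \ref{S:6} gives the examples and states what remains open.

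\section{Notation and preliminaries}\label{S:1}

We work over $\CC$. Throughout, $S$ is a smooth projective surface of general type, $S_0$ is its minimal model, and $\chi=\chi(\Oc_S)\geq1$.

\begin{definition}
A \emph{family} is an irreducible locally closed subvariety $V$ of the Hilbert scheme of $S$ whose points are integral curves of one geometric genus $g$. Two families with a common dense open subset are identified.

Over a dense open subset of $V$ the curves can be normalized simultaneously, which gives the moduli map $V\dashrightarrow\M_g$. Let $\nu(V)$ be the dimension of its image. We call $V$ \emph{defective} if $\nu(V)<\dim V$. An \emph{isotrivial family} is a defective family of dimension one.
\end{definition}

If $\dim V\geq1$, the members of $V$ cover a dense subset of $S$. Hence $g\geq2$, their class $D$ is nef, and $K_SD>0$.

Locally, preserving a node is given by one equation. Therefore every irreducible component $V$ of $V_{|D|,\delta}$, taken with its reduced structure, satisfies
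\begin{equation}\label{eq:dim}
\dim V\geq\dim|D|-\delta .
\end{equation}

\begin{theorem}[{\cite[Proposition 2.3.2]{GuP}, see also \cite[Theorem 2.4]{BaP}}]\label{thm:GP}
Every family $V$ on $S$ satisfies $\nu(V)\geq\dim V-1$.
\end{theorem}

We also use the theorem of de Franchis and Severi: a smooth projective curve dominates only finitely many curves of genus at least $2$, each by finitely many maps.

The next two results are needed only in Section \ref{S:4}. A \emph{jet differential} of order $k$ is given in local coordinates by a weighted homogeneous polynomial in the first $k$ derivatives of a parametrized germ of curve. It is \emph{invariant} if a change of parameter multiplies it by a power of the derivative of that change.

\begin{theorem}[{Green--Griffiths \cite{GG}, Demailly \cite{De}}]\label{thm:jets}
Let $S$ be minimal of general type and $H$ ample. For some $k$ there is a non-zero global jet differential of order $k$ with values in $\Oc_S(-H)$. If $13c_1^2>9c_2$, there is an invariant one of order $2$.
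\end{theorem}

\begin{theorem}[{Jouanolou, Hrushovski; see \cite[Theorem 6.1]{BLLM}}]\label{thm:J}
If a regular vector field on an irreducible affine complex variety is tangent to infinitely many irreducible hypersurfaces, then it annihilates a non-constant rational function.
\end{theorem}

\section{Isotrivial families and their duals}\label{S:2}

Let $A$ be an isotrivial family. Let $\Gamma$ be the normalization of its general member, and let $Y_A\subset A\times S$ be its total space. By the structure theorem for isotrivial fibrations \cite{Ser}, there are a subgroup $G\subset\operatorname{Aut}(\Gamma)$ and a smooth projective irreducible curve $A'$ with a faithful $G$-action such that $Y_A\to A$ is birational to $(A'\times\Gamma)/G\to A'/G$. We obtain a dominant rational map
$$f_A:A'\times\Gamma\dashrightarrow S .$$

\begin{definition}
The \emph{dual} $A^*$ of $A$ is the one-dimensional family formed by the images of the curves $A'\times\{p\}$, for general $p\in\Gamma$.
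\end{definition}

The following lemma shows in particular that $A^*$ does not depend on the choices. Its factorization argument is that of Bastianelli and Pirola \cite[Section 3]{BaP}.

\begin{lemma}\label{lem:dual}
Let $f:C\times B\dashrightarrow S$ be a dominant rational map from a product of smooth projective curves. Let $A$ be the family of images of the curves $\{x\}\times B$. Then $A$ is isotrivial, and $A^*$ is the family of images of the curves $C\times\{b\}$.

Consequently, for every isotrivial family $A$, the family $A^*$ is isotrivial and $A^{**}=A$.
\end{lemma}

\begin{proof}
The family $A$ has dimension one because $f$ is dominant. The normalizations of its members have genus at least $2$ and are dominated by $B$. By de Franchis--Severi, $A$ is isotrivial.

The map $f$ lifts to a map $C\times B\dashrightarrow Y_A$ lying over $C\dashrightarrow A$. Replace $C$ by a finite cover for which $C\dashrightarrow A$ factors through $A'$. This changes neither family of images. Now $f$ factors as $f_A$ composed with a map
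$$C\times B\dashrightarrow A'\times\Gamma,\qquad (x,b)\mapsto(\alpha(x),\beta_x(b)).$$
The non-constant maps $\beta_x:B\to\Gamma$ are finite in number, so they do not depend on $x$. Hence $C\times\{b\}$ and $A'\times\{\beta(b)\}$ have the same image in $S$.

For the last assertion, apply the first to $f_A$ with the factors exchanged.
\end{proof}

Now let $V$ be a defective family of dimension $n$. By Theorem \ref{thm:GP}, $\nu(V)=n-1$. Adding a level structure gives a smooth irreducible variety $\Bc$, \'etale over $V$, with a morphism to a fine moduli space of curves. Factor this morphism so that its general fibre is irreducible, and shrink. We obtain:
\begin{itemize}
\item a smooth irreducible variety $T$ of dimension $n-1$, and a smooth projective family of curves $\Cc\to T$ whose moduli map has finite fibres;
\item a smooth morphism $\Bc\to T$ whose fibres $B_t$ are irreducible curves;
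\item a morphism $f:\Cc\times_T\Bc\to S$ whose restriction $\varphi_b$ to $C_t\times\{b\}$, for $b\in B_t$, is the normalization of the corresponding member of $V$.
\end{itemize}
The image $F_t$ of $B_t$ in $V$ is an isotrivial family. For general $x\in C_t$, let $\Gamma_x$ be the closure of $f(\{x\}\times B_t)$. By generic flatness, $x\mapsto[\Gamma_x]$ is a rational map $\gamma$ from $\Cc$ to the Hilbert scheme. Let $V^*$ be the family that it dominates.

\begin{lemma}\label{lem:finite}
The map $\gamma:\Cc\dashrightarrow V^*$ is generically finite.
\end{lemma}

\begin{proof}
Put $n^*=\dim V^*\leq\dim\Cc=n$. For general $t$, Lemma \ref{lem:dual} gives $\gamma(C_t)=F_t^*$, which is isotrivial. So the composite of $\gamma$ with the moduli map of $V^*$ factors through a dominant rational map from $T$ to the image of that moduli map. By Theorem \ref{thm:GP} this image has dimension $n^*-1$, and $F_t^*$ is a component of a general, one-dimensional, fibre.

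The image of a general $t$ therefore determines $F_t^*$ up to finitely many choices. The same then holds for $F_t=F_t^{**}$, and hence for $t$. Thus $n-1\leq n^*-1$.
\end{proof}

Fix a general $t\in T$, and put
$$C=C_t,\qquad \E=\Omega^1_{\Cc}|_C,\qquad L_b=\varphi_b^*\Oc_S(K_S)\quad(b\in B_t).$$
The bundle $\E$ is an extension of $\omega_C$ by a trivial bundle. It has rank $n$ and degree $2g-2$.

A local coordinate $y$ on $B_t$ at $b$ gives a section $v_b=df(\partial_y)\in H^0(C,\varphi_b^*\T_S)$. Define a homomorphism $\theta_b:L_b\to\E$ by
\begin{equation}\label{eq:theta}
\theta_b(\omega)(\xi)=\omega\bigl(v_b(x),df(\tilde\xi)\bigr),\qquad x\in C,\quad \xi\in T_x\Cc .
\end{equation}
Here $\tilde\xi$ is any lift of $\xi$ to a tangent vector of $\Cc\times_T\Bc$ at $(x,b)$. Two lifts differ by a multiple of $\partial_y$, so $\theta_b$ is well defined and regular on all of $C$.

\begin{lemma}\label{lem:span}
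For general $b_1,\dots,b_n\in B_t$, the map of sheaves
$$\Theta=(\theta_{b_1},\dots,\theta_{b_n}):L_{b_1}\oplus\dots\oplus L_{b_n}\longrightarrow\E$$
is injective.
\end{lemma}

\begin{proof}
Let $x\in C$ be general. By Lemma \ref{lem:finite} and generic smoothness, the differential
$$d\gamma:T_x\Cc\to H^0(\Gamma_x,\N_{\Gamma_x/S})$$
is injective. For general $b$, the point $f(x,b)$ is a smooth point of $\Gamma_x$, and $v_b(x)$ spans the tangent line there. The value of $d\gamma(\xi)$ at this point is the class of $df(\tilde\xi)$ modulo $v_b(x)$.

Suppose that $\xi$ is annihilated by the image of $\theta_b$ for all $b$. Then $d\gamma(\xi)$ is a section of a line bundle on an integral curve which vanishes on a dense subset. So $\xi=0$. The images of the $\theta_b$ therefore span the $n$-dimensional fibre of $\E$ at $x$, and $n$ general ones suffice.
\end{proof}

\section{The main result}\label{S:3}

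The key point is an inequality valid for all defective families, whatever the singularities of their members. The last part of its proof is an Atiyah class argument in the manner of Bott's vanishing theorem for foliations \cite{Bott}.

\begin{theorem}\label{thm:key}
Let $V$ be a defective family of dimension $n\geq2$, whose members have class $D$ and geometric genus $g$. Then
$$2g-2\geq n\,K_SD+2 .$$
\end{theorem}

\begin{proof}
Put $\varepsilon=2g-2-nK_SD$. By Lemma \ref{lem:span}, $\det\Theta$ is a non-zero section of
\begin{equation}\label{eq:det}
\omega_C\otimes L_{b_1}^{-1}\otimes\dots\otimes L_{b_n}^{-1}.
\end{equation}
So $\varepsilon\geq0$, and the cokernel of $\Theta$ has length $\varepsilon$. Assume that $\varepsilon\leq1$.

\emph{Step 1: for general $b$, the section $v_b$ has no zeros.} Otherwise each $\theta_{b_i}$ has a zero. Then $\det\Theta$ has at least $n\geq2$ zeros, counted with multiplicity, which contradicts $\varepsilon\leq 1$.

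\emph{Step 2: the isomorphism class of $L_b$ does not depend on $b\in B_t$.} Otherwise the closure $\Lambda$ of the set of the $L_b$ is an irreducible curve in $\operatorname{Pic}(C)$. Since \eqref{eq:det} is effective of degree $\varepsilon$, this forces $\varepsilon=1$ and
$$\omega_C-\Lambda-L_{b_2}-\dots-L_{b_n}=W_1$$
for general $b_2,\dots,b_n$, where $W_1\cong C$ is the Abel--Jacobi curve in $\operatorname{Pic}^1(C)$. Varying $b_2$, we find infinitely many translations which preserve $W_1$. This is impossible because $g\geq2$.

\emph{Step 3.} Replace $T$ by a small polydisc around $t$ on which Step 2 holds. Identify an analytic open subset of $\Bc$ with $T\times\Delta$, where $\Delta$ is a disc with coordinate $y$. Then $f$ becomes a map $\Cc\times\Delta\to S$.

Let $\mathcal L$ be the restriction of $f^*\Oc_S(K_S)$ to $\Cc\times\{0\}$, and let $p:\Cc\times\Delta\to\Cc$ be the projection. By Step 2, the bundles $f^*\Oc_S(K_S)$ and $p^*\mathcal L$ agree on every fibre over $T\times\Delta$. Line bundles on a polydisc are trivial, so
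\begin{equation}\label{eq:seesaw}
f^*\Oc_S(K_S)\cong p^*\mathcal L .
\end{equation}

The Atiyah class of a line bundle with transition functions $h_{ij}$ is the class of the cocycle $d\log h_{ij}$ in $H^1(\Omega^1)$. Let $c\in H^1(C,\E)$ be the restriction of the Atiyah class of $\mathcal L$. Its image in $H^1(C,\omega_C)$ is a non-zero multiple of $\deg\mathcal L|_C=K_SD>0$. So $c\neq0$.

For general $y\in\Delta$, let $a_y\in H^1(C,\varphi_y^*\Omega^1_S)$ be the pull-back of the Atiyah class of $\Oc_S(K_S)$. By \eqref{eq:seesaw}, the codifferential
$$\varphi_y^*\Omega^1_S\longrightarrow \Omega^1_{\Cc\times\Delta}|_{C\times\{y\}}=\E\oplus\Oc_C\,dy$$
sends $a_y$ to $(c,0)$. Its second component is the contraction $\iota$ with $v_y$. By Step 1, the Koszul complex
$$0\longrightarrow L_y\stackrel{\iota}{\longrightarrow}\varphi_y^*\Omega^1_S\stackrel{\iota}{\longrightarrow}\Oc_C\longrightarrow0$$
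is exact. Hence $a_y$ is the image of a class $e_y\in H^1(C,L_y)$. By \eqref{eq:theta}, the composite $L_y\to\varphi_y^*\Omega_S^1\to\E$ is $\theta_y$. Thus
$$\theta_y(e_y)=c,$$
and in particular $e_y\neq0$.

Take $b_1,\dots,b_n$ general in $\Delta$. The $n-1$ vectors
$$(e_{b_1},0,\dots,0,-e_{b_i},0,\dots,0),\qquad 2\leq i\leq n,$$
are linearly independent and lie in the kernel of $H^1(\Theta)$. This kernel is a quotient of $H^0(\operatorname{coker}\Theta)$, so $\varepsilon\geq n-1$. Therefore $n=2$ and $\varepsilon=1$. But $\varepsilon$ is even when $n=2$, a contradiction.
\end{proof}

By \eqref{eq:dim}, Theorem A follows from the next, more precise, statement.

\begin{theorem}\label{thm:main}
Let $V\subset|D|$ be a family of curves of geometric genus $g=p_a(D)-\delta$, with $\dim V\geq\dim|D|-\delta$. If $V$ is defective, then one of the following holds:
\begin{itemize}
\item[(a)] $\dim V=1$;
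\item[(b)] $\dim V=2$ and $\chi\leq2$;
\item[(c)] $\dim V=3$, $\chi=K_{S_0}^2=1$ and $K_SD\leq4$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $n=\dim V\geq2$. Put $\kappa=K_SD$, and write $2g-2=n\kappa+\varepsilon$. By Theorem \ref{thm:key}, $\varepsilon\geq2$. The adjunction formula gives
\begin{equation}\label{eq:D2}
D^2=(n-1)\kappa+\varepsilon+2\delta>(n-1)\kappa .
\end{equation}
In particular $D(K_S-D)<0$. Since $D$ is nef, $h^2(\Oc_S(D))=h^0(\Oc_S(K_S-D))=0$. By Riemann--Roch,
$$n\geq\dim|D|-\delta\geq\chi-1+\tfrac12(D^2-\kappa)-\delta .$$
Substituting \eqref{eq:D2}, we get
\begin{equation}\label{eq:RR}
(n-2)\kappa+\varepsilon+2(\chi-1)\leq 2n .
\end{equation}

Let $K_0$ be the pull-back of $K_{S_0}$ to $S$. Then $0\leq K_0D\leq\kappa$. By the Index Theorem and \eqref{eq:D2}, we have $\kappa^2\geq K_0^2D^2>K_0^2(n-1)\kappa$. Hence
\begin{equation}\label{eq:hodge}
\kappa>(n-1)K_0^2,\qquad\text{and so}\quad\kappa\geq n .
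\end{equation}

If $n=2$, then \eqref{eq:RR} gives $\chi\leq2$.

If $n\geq4$, the left side of \eqref{eq:RR} is at least $(n-2)n+2>2n$, which is impossible.

If $n=3$, then $\kappa+\varepsilon=2g-2-2\kappa$ is even and at least $5$, hence at least $6$. So \eqref{eq:RR} gives $\chi=1$ and $\kappa\leq4$. Then \eqref{eq:hodge} gives $K_0^2=1$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:dim} also holds for the components of the locus of all integral curves of geometric genus $p_a(D)-\delta$ in $|D|$ (see \cite{DS}). So Theorem A holds for these components too, whether or not their general member is nodal.
\end{remark}

\section{Finiteness of the fibres for curves of large degree}\label{S:4}

A positive-dimensional fibre of $\pi_{|D|,\delta}$ contains an isotrivial family. More generally, the points which are not isolated in their fibre form a closed subset, and its irreducible components are defective families. So Theorem B follows from Propositions \ref{prop:alb} and \ref{prop:dimbound} and Theorem \ref{thm:bounded} below.

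\begin{proposition}\label{prop:alb}
Suppose that $q(S)\geq2$. Then at most one isotrivial family on $S$ is contained in a linear system. There is none if the Albanese image of $S$ is a surface.
\end{proposition}

\begin{proof}
Let $A\subset|D|$ be isotrivial. The composite of $f_A$ with the Albanese map has the form $(a,p)\mapsto\alpha(a)+\beta(p)$. We claim that $\alpha$ is constant.

Suppose not. For general $a\in A'$, let $\varphi=f_A(a,\cdot)$, and let $v\in H^0(\Gamma,\varphi^*\T_S)$ be the derivative of $f_A$ with respect to $a$. For $\omega\in H^0(\Omega^1_S)$ the function $\omega(v)$ is constant on $\Gamma$, and it is non-zero for some $\omega$. Choose $\omega_1$ with $\omega_1(v)=1$, and $\omega_2\neq0$ with $\omega_2(v)=0$.

The form $\eta=\omega_1\wedge\omega_2\wedge\bar\omega_2$ defines a class in $H^1(S,\Oc_S(K_S))$. Pair it by Serre duality with the derivative of $a\mapsto\Oc_S(X_a)$, where $X_a$ is the member of $A$ corresponding to $a$. Up to a non-zero constant, the result is
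$$\int_\Gamma\iota_v\eta=\int_\Gamma\varphi^*(\omega_2\wedge\bar\omega_2).$$
The derivative vanishes because $A\subset|D|$. So $\varphi^*\omega_2=0$.

It follows that $\beta(\Gamma)$ lies in a translate of a proper abelian subvariety. Dividing by this subvariety gives a non-constant map from $S$ to an abelian variety which contracts the curves $X_a$. The general $X_a$ is then a fibre of a fibration over a curve of positive genus. Distinct such fibres are not linearly equivalent. This contradiction proves the claim.

The members of $A^*$ are therefore contracted by the Albanese map. So the Albanese image is a curve, $A^*$ is the Albanese pencil, and $A=A^{**}$ is determined.
\end{proof}

For the rest of this section we may assume that $S$ is minimal and $H$ is very ample. Indeed, pushing a positive-dimensional family forward to $S_0$ preserves its dimension and its number of moduli. Moreover, a bound on the degrees of moving curves on $S_0$ gives one on $S$, since the pull-back of an ample divisor is big.

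\begin{lemma}\label{lem:ode}
A global jet differential $Q$ with values in $\Oc_S(-H)$ vanishes on every local parametrization of the general member of any isotrivial family $A$.
\end{lemma}

\begin{proof}
For general $p\in\Gamma$, the map $f_A$ is holomorphic near the complete curve $A'\times\{p\}$ and non-constant on it. Fix any local coordinate at $p$. As $a$ varies in $A'$, the value of $Q$ on the jet of $f_A(a,\cdot)$ at $p$ is a holomorphic section of $f_A(\cdot,p)^*\Oc_S(-H)$. This line bundle has negative degree, so the section is zero.
\end{proof}

\begin{proposition}\label{prop:dimbound}
Let $k$ be the order of a jet differential $Q$ as in Theorem \ref{thm:jets}. Then every defective family has dimension at most $k$.
\end{proposition}

\begin{proof}
Let $V$ be defective of dimension $n$, and use the notation of Section \ref{S:2}. Near a general point, write $\Gamma_x$ as a graph $w=\psi(z,x)$, where $x=(x_1,\dots,x_n)$ are local coordinates on $\Cc$. Since $d\gamma$ is injective, the $\partial\psi/\partial x_i$ are linearly independent functions of $z$. Their Wronskian is therefore non-zero. This means that the $(n-1)$-jets of the curves $\Gamma_x$, with all their parametrizations, fill an open subset of the space of $(n-1)$-jets on $S$.

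By Lemma \ref{lem:ode} applied to the families $F_t^*$, the differential $Q$ vanishes along these curves. Since $Q\neq0$, we must have $n-1<k$.
\end{proof}

Let $\rho:P\to S$ be the threefold of tangent directions, and let $\Oc_P(-\zeta)\subset\rho^*\T_S$ be the tautological subbundle. We omit pull-backs of divisors from the notation. For an isotrivial family $A$, let $\Sigma_A\subset P$ be the closed irreducible surface swept out by the tangent lifts of its general members. The next lemma bounds the curves of the \emph{dual} family in terms of $\Sigma_A$.

\begin{lemma}\label{lem:42}
If $X$ is a general member of $A^*$, then
$$HX\leq 42\,(K_P+\Sigma_A+\zeta-K_S)\cdot\Sigma_A\cdot H .$$
\end{lemma}

\begin{proof}
Let $\Sigma\to\Sigma_A$ be a resolution of singularities. Consider the non-zero map
$$\T_\Sigma\longrightarrow\bigl(\rho^*\T_S/\Oc_P(-\zeta)\bigr)|_\Sigma\cong\Oc_\Sigma(\zeta-K_S).$$
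Its kernel is a line bundle $\Oc_\Sigma(-K_{\mathcal F})$, which defines a foliation $\mathcal F$. The class $K_\Sigma+\zeta-K_S-K_{\mathcal F}$ is effective.

Comparing the geometric and arithmetic genus of the curve cut on $\Sigma_A$ by a general member of $\rho^*|H|$, we get $K_\Sigma H\leq(K_P+\Sigma_A)\cdot\Sigma_A\cdot H$. So it is enough to prove that $HX\leq42\,K_{\mathcal F}H$.

The lifts of the members of $A$ are leaves of $\mathcal F$. Only one leaf passes through a general point, so $\Sigma$ is birational to $Y_A$, hence to $(A'\times\Gamma)/G$. Let $h:W\to\Sigma$ be the normalization of $\Sigma$ in the function field of $A'\times\Gamma$. It is a $G$-cover. Let $u:W\dashrightarrow\Gamma$ be the second projection, which is defined outside a finite set.

A ramification curve of $h$ is fixed pointwise by a non-trivial element of $G$. Since $G$ acts faithfully on $A'$, this curve does not dominate $A'$. Its image in $\Sigma$ is then a component of a fibre of $\Sigma\dashrightarrow A'/G$, so it is tangent to $\mathcal F$.

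Outside a finite set, $h$ has the local form $(s,t)\mapsto(s^r,t)$. Vector fields tangent to the branch curve lift through such a map. Hence $du$ defines a non-zero homomorphism
$$h^*\Oc_\Sigma(-K_{\mathcal F})\longrightarrow u^*\T_\Gamma$$
outside a finite subset of $W$.

Take degrees on the inverse image of a general member of $|H|$, which misses this subset. A general fibre of $u$ dominates a general member of $A^*$, so we obtain
$$|G|\,K_{\mathcal F}H\geq(2g(\Gamma)-2)\,HX .$$
Hurwitz's bound $|G|\leq42(2g(\Gamma)-2)$ completes the proof.
\end{proof}

The combination of a differential equation with Jouanolou's theorem goes back to Bogomolov \cite{Bo}, who used it to bound curves of fixed genus when $c_1^2>c_2$. Here the genus is not fixed, and we apply it to invariant surfaces in a threefold.

\begin{theorem}\label{thm:bounded}
If $13c_1^2(S_0)>9c_2(S_0)$, the members of the isotrivial families on $S$ have bounded degree.
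\end{theorem}

\begin{proof}
We show that the surfaces $\Sigma_A\subset P$ have bounded degree. They then lie in finitely many numerical classes. Since every isotrivial family is the dual of an isotrivial family, Lemma \ref{lem:42} gives the theorem. We may discard finitely many of the surfaces $\Sigma_A$ at any stage.

Let $Q$ be an invariant jet differential of order $2$ as in Theorem \ref{thm:jets}. Choose an affine open set $U\subset S$ with \'etale coordinates $z,w$, on which $\Oc_S(H)$ is trivial. On curves parametrized by $z$, the differential $Q$ becomes a polynomial
$$R\in\Oc(U)[w_1,w_2],\qquad w_i=d^iw/dz^i .$$
It is non-zero because $Q$ is invariant. We regard $U\times\mathbb A^1$, with coordinate $w_1$ on the second factor, as an open subset of $P$.

There is a dense affine open set $P^\circ\subset U\times\mathbb A^1$ over which the reduced hypersurface $\{R=0\}\subset U\times\mathbb A^2$ is \'etale or empty. Let $Z_1,\dots,Z_s$ be the components of its part over $P^\circ$. Each is a smooth affine threefold with \'etale coordinates $z,w,w_1$, and carries the vector field
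$$\partial=\partial_z+w_1\partial_w+w_2\partial_{w_1}.$$

Discard the surfaces $\Sigma_A$ which miss $P^\circ$. For each remaining $A$, Lemma \ref{lem:ode} shows that the second order lifts of its general members are integral curves of $\partial$ on one of the $Z_j$. They sweep out a surface tangent to $\partial$ which dominates $\Sigma_A$. Fix $Z=Z_j$, and let $\tau\leq2$ be the transcendence degree over $\CC$ of the field of rational functions on $Z$ annihilated by $\partial$.

\emph{Case $\tau=0$.} By Theorem \ref{thm:J}, only finitely many irreducible surfaces are tangent to $\partial$.

\emph{Case $\tau=1$.} After shrinking $Z$, there is a non-constant regular function $h$ with $\partial h=0$. We claim that $h$ is constant on all but finitely many irreducible surfaces tangent to $\partial$.

If not, some component of the geometric generic fibre of $h$ contains infinitely many curves tangent to $\partial$. Its ground field $\overline{\CC(h)}$ is abstractly isomorphic to $\CC$. So Theorem \ref{thm:J} gives an element $h'$, algebraic over $\CC(Z)$ and transcendental over $\CC(h)$, with $\partial h'=0$. The coefficients of the minimal polynomial of $h'$ over $\CC(Z)$ are annihilated by $\partial$. They cannot all be algebraic over $\CC(h)$, which contradicts $\tau=1$.

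Thus, with finitely many exceptions, our surfaces are components of fibres of $h$. Their images in $P$ have bounded degree.

\emph{Case $\tau=2$.} After shrinking $Z$, there is a smooth morphism $Z\to\mathbb A^2$ whose coordinates are annihilated by $\partial$. The integral curves are the components of its fibres. Hence the members of the families $A$ belonging to $Z$ have bounded degree.

The integral curves of bounded degree on $S$ can be partitioned into finitely many families, on each of which the moduli map is a morphism. By Theorem \ref{thm:GP}, all fibres of these morphisms have dimension at most one. So each $A$ is a component of a fibre of one of finitely many morphisms of finite type. Consequently the surfaces $\Sigma_A$ have bounded degree in this case too.
\end{proof}

\section{The differential of the moduli map at regular points}\label{S:5}

To prove Theorem C we follow Flamini's argument, replacing the bundle $\Omega_S^1(2H)$ by the bundle of principal parts of $\Oc_S(H)$. Here $S$ need not be minimal.

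\begin{lemma}\label{lem:van}
Let $H$ be very ample, and let $D\sim K_S+4H+L$ with $L$ nef and big. Then $H^1(S,\Omega^1_S(K_S+D))=0$.
\end{lemma}

\begin{proof}
The bundle $\mathcal P$ of first order principal parts of $\Oc_S(H)$ fits into an exact sequence
$$0\to\Omega^1_S(H)\to\mathcal P\to\Oc_S(H)\to0 .$$
It is generated by $H^0(\Oc_S(H))$, and its determinant is $\Oc_S(K_S+3H)$. Put $E=2K_S+3H+L$, so that $E+H\sim K_S+D$. It suffices to show that $H^1(\mathcal P(E))=0$ and that $H^0(\mathcal P(E))\to H^0(\Oc_S(E+H))$ is surjective.

On the bundle of rank one quotients of $\mathcal P$, the line bundle $\Oc(4)\otimes\Oc(L)$ is nef and big. The Kawamata--Viehweg theorem gives
$$H^1(\mathcal P(E))=H^1(\omega_S\otimes\mathcal P\otimes\det\mathcal P\otimes\Oc_S(L))=0 .$$

The divisor $K_S+H$ is nef, since the only irreducible curves on which $K_S$ is negative are $(-1)$-curves. By Kawamata--Viehweg again, $H^1(\Oc_S(E-H))=H^2(\Oc_S(E-2H))=0$. So $\Oc_S(E)$ is $0$-regular, and the multiplication map
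$$H^0(\Oc_S(H))\otimes H^0(\Oc_S(E))\to H^0(\Oc_S(E+H))$$
is surjective. This map factors through $H^0(\mathcal P(E))$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $N$ be the set of nodes of $X$, and let $\varphi:C\to S$ be the normalization map. By (iii), $H^0(\Oc_S(D))\to H^0(\Oc_N(D))$ is surjective. By (i), the restriction map
$$H^0(\Omega^1_S(K_S+D))\to H^0(\Omega^1_S(K_S+D)|_N)$$
is then surjective as well. Lemma \ref{lem:van} now gives $H^1(\mathcal I_N\otimes\Omega^1_S(K_S+D))=0$.

By \cite[Theorem 3.1]{Fl}, this vanishing implies $H^0(C,\varphi^*\T_S)=0$. That space is the kernel of the Kodaira--Spencer map $H^0(\N_\varphi)\to H^1(\T_C)$, so the differential is injective. The failure for $D\sim K_S+4H$ is shown in Example \ref{ex:sharp}.
\end{proof}

\section{Examples and final remarks}\label{S:6}

In the first two examples, $S=\{F=0\}\subset\Pp^3$ is a smooth surface of degree $d\geq5$, and $u=\sum\ell_i\,\partial/\partial x_i$ is a general linear vector field. Since $q(S)=0$, the kernel of the differential of the moduli map at a nodal curve is $H^0(C,\varphi^*\T_S)$.

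\begin{example}\label{ex:sharp}
The curve $X=S\cap\{u(F)=0\}$ is smooth by Bertini's theorem, and it belongs to $|dH|=|K_S+4H|$. Along $X$ the field $u$ is tangent to $S$, so $H^0(\T_S|_X)\neq0$. Thus the differential of $\pi_{|dH|,0}$ is not injective at the regular point $[X]$, although (i) holds for $d\geq6$.

The same example contradicts the injectivity asserted in \cite[Corollary 5.2]{Fl}, in the case $m=d$, $\delta=0$. The conclusion on the number of moduli in that case remains true, by Theorem A.

If $F=\sum x_i^d$, consider the net of curves cut on $S$ by $\sum a_ix_i^d=0$. Its general member is the maximal abelian cover of exponent $d$ of a line minus four points, so it depends only on their cross-ratio. This net is a defective family of dimension $2$. Hence generic finiteness in Theorem A cannot be replaced by finiteness of all fibres. For $d\geq15$, the net also attains the bound $k=2$ of Proposition \ref{prop:dimbound}.
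\end{example}

\begin{example}\label{ex:nonregular}
Let $d\geq6$. Let $\partial$ be a general derivation with constant coefficients, and $Q$ a general quadratic form. Consider
$$X=S\cap\{u(F)^2=Q\,(\partial F)^2\}\in|2dH| .$$
This curve has nodes at the $\delta=d^2(d-1)$ points of $S$ where $u(F)=\partial F=0$. It is smooth elsewhere by Bertini's theorem.

On the normalization $C$, the quotient $s=u(F)/\partial F$ satisfies $s^2=Q$, so it is a regular section of $\varphi^*\Oc_S(H)$. It defines a bijective morphism from $C$ onto the complete intersection
$$F=u(F)-s\,\partial F=s^2-Q=0$$
in $\Pp^4$, which is connected. So $X$ is irreducible.

The field $u-s\,\partial$ is a section of $\varphi^*\T_S$. It is non-zero, since it takes different values at the two points over a node. Therefore the differential of $\pi_{|2dH|,\delta}$ is not injective at $[X]$. Here (i) and (ii) hold, and $\dim|2dH|-\delta=\chi-1+5d^2>0$. So (iii) cannot be dropped from the statement on the differential. Nevertheless, by Theorem A every component through $[X]$ has the expected number of moduli.
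\end{example}

Isotrivial pencils give one-dimensional components with no moduli, as observed in \cite[Section 2]{Fl}. The next example shows that such components exist even when (ii) holds. It follows the construction of mixed Beauville surfaces in \cite{BCG}.

\begin{example}\label{ex:beauville}
By a theorem of Garion and Penegini \cite{GaP}, every sufficiently large alternating group $\mathfrak A$ has two generating triples $(a_i,b_i,c_i)$, $i=1,2$, with the following properties. Each has product $1$ and orders $(2,3,8)$. No non-trivial power of a member of the first triple is conjugate to a power of a member of the second.

Let $G=\mathfrak A\times\mathfrak A\times\ZZ/2$, and put
$$a=(a_1,a_2,\bar1),\qquad b=(b_1,b_2,\bar0),\qquad c=(c_1,c_2,\bar1).$$
The involutions $a_1$ and $a_2$ have different cycle types, so no automorphism of $\mathfrak A$ takes one to the other. By Goursat's lemma, $a,b,c$ generate $G$. Let $C\to\Pp^1$ be the corresponding $G$-cover. Its genus satisfies $2g-2=|G|/24$.

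Let $\sigma$ be the automorphism of $G$ which exchanges the two copies of $\mathfrak A$, and let $z$ be the central involution. The maps
$$(x,y)\mapsto(hx,\sigma(h)y)\quad(h\in G),\qquad \tau:(x,y)\mapsto(y,zx)$$
generate a group $G'=G\cup G\tau$ of order $2|G|$ acting on $C\times C$.

This action is free. For $h\neq1$, the choice of the triples prevents $h$ and $\sigma(h)$ from both having fixed points on $C$. Moreover, $(h\tau)^2=h\sigma(h)z$ is a non-trivial element of $G$ for all $h$.

The quotient $S=(C\times C)/G'$ has ample canonical class, $q(S)=0$ and $K_S^2=|G|/576\geq3$. So $H=3K_S$ is very ample \cite{Re}.

For general $y\in C$, let $X_y$ be the image of $C\times\{y\}$. Its inverse image consists of $|G|$ fibres of each projection. Hence $X_y$ is nodal with normalization $C$, and
$$\delta=|G|/2,\qquad X_y^2=2\delta,\qquad X_y\equiv24K_S .$$
Since $q(S)=0$, the curves $X_y$ lie in one linear system $|D|$. The class $D-K_S-6H\equiv5K_S$ is ample, so (ii) holds.

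The normal bundle $\N_\varphi$ has degree $D^2-2\delta=0$, so $V_{|D|,\delta}$ has dimension at most one at $[X_y]$. The curves $X_y$ therefore fill a one-dimensional component on which the moduli map is constant. This component is superabundant.
\end{example}

\begin{remark}
Two questions are not settled here.

First, we do not know whether cases (b) and (c) of Theorem \ref{thm:main} occur. By Proposition \ref{prop:alb}, they would require $q(S)\leq1$.

Second, we expect the conclusion of Theorem B(2) to hold on every surface of general type, but we have not proved it when $q(S)\leq1$ and $13c_1^2(S_0)\leq9c_2(S_0)$. Lemmas \ref{lem:ode} and \ref{lem:42} remain valid there. However, with an equation of order greater than $2$, the surfaces swept out by the lifted curves are no longer hypersurfaces, and Theorem \ref{thm:J} does not apply.
\end{remark}

\begin{thebibliography}{BLLM}

\bibitem[BaP]{BaP} F. Bastianelli, G. P. Pirola, \emph{On dominant rational maps from products of curves to surfaces of general type}, arXiv:1206.4496.

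\bibitem[BCG]{BCG} I. Bauer, F. Catanese, F. Grunewald, \emph{Beauville surfaces without real structures, I}, arXiv:math/0408025.

\bibitem[Be]{Be} A. Beauville, \emph{Maximal variation of linear systems}, arXiv:2511.22329.

\bibitem[BLLM]{BLLM} J. Bell, S. Launois, O. Le\'on S\'anchez, R. Moosa, \emph{Poisson algebras via model theory and differential-algebraic geometry}, J. Eur. Math. Soc. 19 (2017); arXiv:1406.0867.

\bibitem[Bo]{Bo} F. Bogomolov, \emph{Families of curves on a surface of general type}, Soviet Math. Dokl. 18 (1977), 1294--1297.

\bibitem[Bt]{Bott} R. Bott, \emph{On a topological obstruction to integrability}, Proc. Sympos. Pure Math. 16 (1970), 127--131.

\bibitem[BrP]{BrP} D. Bricalli, G. P. Pirola, \emph{On the maximal variation problem and Lefschetz pencils}, arXiv:2606.27893.

\bibitem[CG]{CG} X. Chen, F. Gounelas, \emph{Isotrivial smooth curves on surfaces}, arXiv:2607.19256.

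\bibitem[CC]{CC} L. Chiantini, C. Ciliberto, \emph{On the Severi varieties of surfaces in $\Pp^3$}, J. Algebraic Geom. 8 (1999), 67--83.

\bibitem[DS]{DS} T. Dedieu, E. Sernesi, \emph{Equigeneric and equisingular families of curves on surfaces}, Publ. Mat. 61 (2017); arXiv:1410.4221.

\bibitem[De]{De} J.-P. Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Proc. Sympos. Pure Math. 62, Part 2 (1997), 285--360.

\bibitem[DH]{DH} Y. Dutta, D. Huybrechts, \emph{Maximal variation of curves on K3 surfaces}, arXiv:2105.04787.

\bibitem[Fl]{Fl} F. Flamini, \emph{Moduli of nodal curves on smooth surfaces of general type}, J. Algebraic Geom. 11 (2002), 725--760. Statements and numbering are those of the arXiv version of March 2001.

\bibitem[GaP]{GaP} S. Garion, M. Penegini, \emph{New Beauville surfaces and finite simple groups}, Manuscripta Math. 142 (2013); arXiv:0910.5402.

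\bibitem[GG]{GG} M. Green, P. Griffiths, \emph{Two applications of algebraic geometry to entire holomorphic mappings}, The Chern Symposium 1979, Springer, 1980, 41--74.

\bibitem[GuP]{GuP} L. Guerra, G. P. Pirola, \emph{On rational maps from a general surface in $\Pp^3$ to surfaces of general type}, Adv. Geom. 8 (2008), 289--307.

\bibitem[Re]{Re} I. Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988), 309--316.

\bibitem[Sc]{Sc} C. Schoen, \emph{Varieties dominated by product varieties}, Internat. J. Math. 7 (1996), 541--571.

\bibitem[Se]{Se} E. Sernesi, \emph{On the existence of certain families of curves}, Invent. Math. 75 (1984), 25--57.

\bibitem[Ser]{Ser} F. Serrano, \emph{Isotrivial fibred surfaces}, Ann. Mat. Pura Appl. 171 (1996), 63--81.

\end{thebibliography}

\end{document}
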